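\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Dir}{Dir}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bv}{\mathbf v}
\newcommand{\red}{\mathrm{red}}

\title{Canonical resolution of excellent two-dimensional schemes\\ without standard bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

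\begin{document}
\maketitle
\setcounter{section}{-1}
\tableofcontents

\section{Introduction}

This paper gives a short proof of the following theorems of Cossart, Jannsen and Saito \cite[Theorems 0.1--0.3]{CJS}. \emph{Schemes are noetherian and excellent throughout.} A closed subscheme $D\subset X$ is \emph{permissible} if it is regular and nowhere dense and $X$ is normally flat along it.

\begin{theorem}[Canonical resolution]\label{thm1}
Every reduced scheme $X$ of dimension at most two has a canonical finite sequence of blow-ups $X_n\to\dots\to X_0=X$ with $X_n$ regular, in which each center is permissible and lies in the singular locus. Automorphisms of $X$ lift uniquely to the sequence. The sequence commutes with localization and \'etale base change, once empty blow-ups are deleted.
\end{theorem}

\begin{theorem}[Embedded resolution, with or without boundary]\label{thm2}
Suppose in addition that $X$ is closed in a regular scheme $Z$. Let $B\subset Z$ be a simple normal crossings divisor, possibly empty, containing no component of $X$. There is a canonical finite sequence of blow-ups $Z'\to Z$ with the following properties. Each center is permissible in the strict transform of $X$ and has normal crossings with the divisor formed by $B$ and the earlier exceptional divisors. The morphism is an isomorphism outside $X_{\mathrm{sing}}\cup(X\cap B)$. The last strict transform of $X$ is regular and transversal to the last divisor. The sequence is compatible with automorphisms of $(Z,X,B)$, and with localization and \'etale base change in $Z$.
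\end{theorem}

Both follow from Theorem \ref{main}, which allows nilpotents and an arbitrary boundary. That theorem and its embedded form are the general versions \cite[Theorems 5.6 and 5.9]{CJS}.

\medskip
Resolution of surfaces by blowing up points and regular curves is due to Zariski \cite{Za} in characteristic zero and to Abhyankar \cite{Ab} over algebraically closed fields. Hironaka \cite{H5} gave a proof for hypersurfaces based on a polygon, and Cossart \cite{Co} treated the inseparable residue extensions. Other proofs over perfect or algebraically closed fields are in \cite{BV,Cu,KM,Pe}. Lipman's theorem \cite{Li} covers all reduced excellent surfaces, but uses normalizations and is not embedded. The only proofs in full generality that we know are that of \cite{CJS} and its refinement by Cossart and Schober \cite{CS}. Both embed the singularity in a regular scheme and follow a standard basis of its ideal through the blow-ups, using Hironaka's theory of characteristic polyhedra \cite{H2}.

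\medskip
We keep Hironaka's plan. The numbers $\alpha,\beta,\gamma,\delta$ attached to a polygon, the removal of vertices and the descent on $\beta$ are his \cite{H2,H5}. From \cite{CJS} we take the normalization of the Hilbert--Samuel function, the definition of a boundary and the use of its old and new members. Three changes account for the shorter proof.

First, we use no embedding and no equations. In the one hard case the local ring has a regular sequence $(u_1,u_2)$ with artinian quotient. We lift a monomial basis of this quotient and read the polygon from its multiplication table. One length count, Lemma \ref{free}, then takes the place of $(u)$-standard bases, their normalization and their transformation \cite[\S\S6--8]{CJS}, and nothing from \cite{H2} is assumed. The closest earlier result is in \cite{CJSc}, where the weighted graded rings of Hironaka's polyhedron are shown, by means of standard bases, to be independent of the embedding.

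Second, Proposition \ref{beta} handles all residue field extensions at once. Its estimate corresponds to those of \cite{Co} and \cite[\S13]{CJS}. The degree of one determinant replaces the differential operators and the ridge used in the latter, and separability plays no role.

Third, we blow up newly created curves immediately and order the Hilbert series totally. The algorithm then needs no dating of components and no induction on dimension, and its functoriality is immediate. The resulting sequence may differ from that of \cite{CJS}.

\medskip
Apart from standard commutative algebra, we quote only the classical facts on Hilbert functions in Theorem \ref{quoted}, all of which are also inputs to \cite{CJS}. Sections 1 and 2 contain preliminaries, which are essentially known and are proved for completeness. Section 3 constructs the resolution and reduces its finiteness to a local key theorem. Section 4 proves the easy case of that theorem. Sections 5 and 6 study the polygon, and Section 7 concludes.

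\medskip
\emph{Conventions.} Except for the ambient scheme $Z$, all schemes have dimension at most two. References to \cite{CJS} follow the numbering of the arXiv version.

\section{Hilbert series and the directrix}

Let $(A,\fm,k)$ be a local ring. The class in $\fm/\fm^2$ of an element of $\fm$ is written with the corresponding capital letter. Put
\[
H(A)=\sum_n\dim_k(\fm^n/\fm^{n+1})\,T^n,\qquad H^{(c)}(A)=H(A)/(1-T)^c .
\]
For series, $\le$ is the coefficientwise order. \emph{Maxima are taken in the lexicographic order}, which refines it.

The \emph{directrix} $\Dir(A)$ is the largest vector subgroup of the Zariski tangent space whose action by translation preserves the scheme $\Spec\gr A$. Its dimension is $e=e(A)\le\dim A$. We call $u_1,\dots,u_e\in\fm$ \emph{coordinates} if the $U_i$ restrict to a basis of the linear forms on $\Dir(A)$. Then
\begin{equation}\label{split}
\gr A=G[U_1,\dots,U_e],
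\end{equation}
where $G$ is generated by the linear forms vanishing on $\Dir(A)$ and has directrix zero.

\begin{theorem}[Bennett, Hironaka, Singh]\label{quoted}
Let $A$ be excellent, let $\fp$ be a prime ideal, and put $D=\Spec A/\fp$ and $c=\dim D$.
\begin{enumerate}
\item[(1)] $H(A)\ge H^{(c)}(A_\fp)$. If $D$ is regular, equality holds if and only if $A$ is normally flat along $D$.
\end{enumerate}
Now let $D$ be permissible, with tangent space $TD$. Let $A'$ be the local ring of a closed point $x'$ of the blow-up of $\Spec A$ along $D$.
\begin{enumerate}
\item[(2)] If $v_1,\dots,v_c$ lift regular parameters of $A/\fp$, then $\gr A$ is the polynomial ring $(\gr_\fp A\otimes k)[V_1,\dots,V_c]$. In particular $TD\subset\Dir(A)$.
\item[(3)] $H(A')\le H(A)$.
\item[(4)] If $H(A')=H(A)$ and $\dim A\le2$, then $x'\in\bP(\Dir(A)/TD)$.
\end{enumerate}
\end{theorem}

For (1) and (3) see \cite{Be,Si}, and for (2) see \cite[Ch.~II, Proposition 1]{H1}. Part (4) is \cite[Theorem IV]{H3} with \cite[Theorem 2]{H4}, applied to the completion. The hypothesis there, that the residue characteristic is zero or at least $\dim A$, always holds for $\dim A\le 2$.

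\begin{lemma}\label{super}
For any $u_1,\dots,u_c\in\fm$ we have $H^{(c)}(A/(u))\ge H(A)$. If equality holds, then $U_1,\dots,U_c$ is a regular sequence in $\gr A$ with quotient $\gr(A/(u))$.
\end{lemma}

\begin{proof}
For $c=1$ the coefficient of $T^n$ in the difference is the length of $(\fm^{n+1}:u_1)/\fm^n$, as in \cite{Si}. The general case follows by induction.
\end{proof}

For $x\in X$ let $\psi(x)$ be the least dimension of an irreducible component of $\Spec\cO_{X,x}$. Following \cite{CJS}, put $H_X(x)=H^{(2-\psi(x))}(\cO_{X,x})$. The next lemma collects what we need from \cite[\S\S1--2]{CJS}; for (6) compare \cite{BM}.

\begin{lemma}\label{HX}
\begin{enumerate}
\item[(1)] If $x\in D=\overline{\{\xi\}}$, then $H_X(x)\ge H_X(\xi)$. If $D$ is regular at $x$, equality holds if and only if $X$ is normally flat along $D$ at $x$.
\item[(2)] $H_X$ takes finitely many values and is upper semicontinuous for the lexicographic order.
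\item[(3)] If $X$ is connected and $H_X$ is not constant, the maximal locus of $H_X$ is nowhere dense.
\item[(4)] $H_X$ is preserved by regular morphisms $X^*\to X$.
\item[(5)] Under a permissible blow-up, $H_{X'}(x')\le H_X(x)$ for $x'$ over $x$. If equality holds and $x'$ is closed in its fibre, the two local rings have the same Hilbert series, hence the same dimension.
\item[(6)] No infinite sequence of series of the form $H_X(x)$ is strictly decreasing in the lexicographic order.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $A=\cO_{X,x}$, let $\fp$ be the prime of $\xi$, and put $c=\dim A/\fp$.

(1) As $A$ is catenary, $\psi(x)\le\psi(\xi)+c$, with equality if $\fp$ contains all minimal primes. Hence $H_X(x)\ge H^{(2-\psi(x)+c)}(A_\fp)\ge H_X(\xi)$. For regular $D$ the first inequality is an equality exactly in the normally flat case. In that case $\gr_\fp A$ is torsion free, so $A\to A_\fp$ is injective and $\fp$ contains all minimal primes.

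(2) By (1) and generic flatness, $H_X$ is constant on a dense open part of every irreducible closed subset. So it is constructible, and it does not decrease under specialization.

(3) Suppose the maximum is attained at a generic point $\xi$ of $X$. Let $x\in\overline{\{\xi\}}$, and let $\bar A$ be the image of $A$ in $A_\fp$. Then
\[
H_X(x)\ge H^{(2-c)}(A)\ge H^{(2-c)}(\bar A)\ge H^{(2)}(A_\fp)=H_X(\xi)
\]
are all equalities, so $A=\bar A$. Thus $\overline{\{\xi\}}$ meets no other component, and $H_X$ is constant.

(4) Let $A\to A^*$ be a regular local homomorphism whose closed fibre has dimension $f$. By flatness $\gr_{\fm A^*}A^*=\gr A\otimes_kA^*/\fm A^*$, so Theorem \ref{quoted}(1) gives $H(A^*)=H^{(f)}(A)$. It remains to show that, for a domain $A$, all components of $\Spec A^*$ have dimension $\dim A+f$. Let $\tilde A$ be the normalization. The finite extension $A^*\otimes_A\tilde A$ of $A^*$ is normal, and all its maximal ideals have height $\dim A+f$. So all its components have this dimension, and so do those of $A^*$.

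(5) By (1) we may take $x'$ closed in its fibre. The dimension formula gives $\psi(x')\ge\psi(x)$. Now apply Theorem \ref{quoted}(3).

(6) In such a sequence $\nu_i$ the coefficient of $T$ is bounded. By Macaulay's theorem the $\nu_i$ are then the Hilbert series of quotients of one polynomial ring by monomial ideals $I_i$. Pass to a subsequence along which each graded piece of $I_i$ is eventually constant. The limit is a monomial ideal $I$, whose quotient has series $\nu$ lexicographically smaller than every $\nu_i$. But $I$ is finitely generated, so $I\subset I_i$ and $\nu\ge\nu_i$ for large $i$.
\end{proof}

\section{Near points and boundaries}

Let $\pi:X'\to X$ be the blow-up of a permissible center $D$, and let $x\in D$. A closed point $x'$ of $\pi^{-1}(x)$ is \emph{near} to $x$ if $H_{X'}(x')=H_X(x)$. Let $x'$ be near. Write $A,A'$ for the local rings, $k'$ for the residue field of $A'$, and $\fp\subset A$ for the ideal of $D$. By Theorem \ref{quoted}(2) there are $y_1,\dots,y_r\in\fp$ lifting a basis of the linear forms that vanish on $\Dir(A)$. Choose coordinates $u$. Theorem \ref{quoted}(4) leaves three cases.
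\begin{enumerate}
\item[(a)] $e(A)=1$ and $\fp=\fm$. Then $x'$ is unique and $k'=k$. Put $u'=u_1$.
\item[(b)] $e(A)=2$ and $\fp=\fm$. Then $x'$ lies on the line $\bP(\Dir A)=\Proj k[U_1,U_2]$. If $U_1\ne0$ at $x'$, this point is given by a monic irreducible $\phi\in k[t]$, where $t=u_2/u_1$. Put $u'=(u_1,\tilde\phi(t))$ for a monic lift $\tilde\phi\in A[t]$, taking $\tilde\phi=t$ if $\phi=t$. At the remaining point $U_1=0$ put $u'=(u_1/u_2,u_2)$.
\item[(c)] $e(A)=2$ and $\dim A/\fp=1$. We choose $u_1\in\fp$, so that $\fp=(y,u_1)$. Then $x'$ is unique and $k'=k$. Put $u'=u$.
\end{enumerate}
The exceptional divisor has equation $u_1$ at $x'$, and we put $y'=y/u_1$. At the point $U_1=0$ of (b), read $u_2$ for $u_1$.

\begin{lemma}\label{near}
We have $\gr(A'/(u'))=G\otimes_kk'$, with $y'$ corresponding to $Y$, and $\Dir(A')\cap\{U'=0\}=0$. Hence $e(A')\le e(A)$, and in case of equality $u'$ is a system of coordinates.
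\end{lemma}

\begin{proof}
The fibre $\pi^{-1}(x)$ is $\Proj G[U_1]$ in cases (a) and (c), and $\Proj G[U_1,U_2]$ in case (b). This gives the first assertion. Since $H(A')=H(A)$, Lemma \ref{super} yields $\gr(A')/(U')=G\otimes k'$. So $\Dir(A')\cap\{U'=0\}$ lies in the directrix of $G\otimes k'$. That directrix is zero, because either $k'=k$ or $G$ is artinian.
\end{proof}

\begin{definition}
A \emph{boundary} $\cB$ on $X$ is a finite family of locally principal closed subschemes, repetitions allowed. A regular subscheme $D$ has \emph{normal crossings} with $\cB$ at $x$ if the equations of the members that pass through $x$ and do not contain the germ of $D$ restrict to part of a regular system of parameters of $\cO_{D,x}$. It is \emph{$\cB$-permissible} if it is permissible and has normal crossings with $\cB$ everywhere.

When $D$ is blown up, a member with local equation $b$ is transformed into the one with equation $b/\varepsilon$ if it contains the germ of $D$, and $b$ otherwise. Here $\varepsilon$ is an equation of the exceptional divisor. These members form the \emph{strict transform} of $\cB$. Adding the exceptional divisor gives the \emph{complete transform} $\cB'$.
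\end{definition}

\noindent\textbf{Setup A.} Each member of $\cB$ is labelled \emph{old} or \emph{new}. Let $o(x)$ be the number of old members through $x$, and order the values of $h=(H_X,o)$ lexicographically. Let $(\nu,s)$ be the maximum of $h$. Let $S$ be the reduced closed subscheme where it is attained, and assume that $S$ is nowhere dense.

\medskip
Every regular closed $D\subset S$ is then permissible. An old member through a point of $S$ contains the germ of $S$, since $o$ is constant on $S$. After blowing up $D$, transforms keep their labels and the exceptional divisor is new. The function $h$ does not increase, and we write $S'$ for the possibly empty locus $h=(\nu,s)$ in $X'$. We use the following condition on the new members.
\begin{enumerate}
\item[(N)] At every point with $H_X=\nu$ and $e=2$, the equations of the new members through that point are part of a system of coordinates.
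\end{enumerate}

\begin{lemma}\label{curves}
Assume {\rm(N)}, and let $D\subset S$ be irreducible and $\cB$-permissible. Then {\rm(N)} holds on $X'$. The set $S'\cap\pi^{-1}(D)$ is either a finite set of closed points or a regular irreducible curve having normal crossings with $\cB'$. If this set and $D$ are both curves, $\pi$ maps the first isomorphically onto the second.
\end{lemma}

\begin{proof}
Let $x\in D$ have $e=2$. We can choose coordinates that include the equations of the new members through $x$. This is compatible with (c): by (N) at most one new member contains $D$, and it serves as $u_1$; at most one does not, and being transversal to $D$ it serves as $u_2$. At a near point $x'$ the new members then have equations among $u_1',u_2'$. With Lemma \ref{near} this proves (N).

If $D$ is a point, the only possible curve is the line of (b). It lies in the exceptional divisor, and the other new members cut it at most in the distinct reduced points $U_1=0$ and $U_2=0$. If $D$ is a curve, there is at most one near point over each of its points, and it has the same residue field. So a curve $D'\subset S'\cap\pi^{-1}(D)$ is the whole intersection, and is finite and birational over $D$, hence isomorphic to it. The only new member that can meet $D'$ at a given point without containing it is the transversal one, $u_2=0$. In both cases the old members meeting the curve contain it.
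\end{proof}

\section{The main theorem and the strategy of its proof}

Call $x\in X$ \emph{quasi-regular} if $X_\red$ is regular at $x$ and $X$ is normally flat along $X_\red$ at $x$.

\begin{theorem}\label{main}
Let $\dim X\le2$ and let $\cB$ be a boundary on $X$. There is a canonical finite sequence of blow-ups
\[
(X_n,\cB_n)\longrightarrow\dots\longrightarrow(X_0,\cB_0)=(X,\cB)
\]
in non-empty $\cB_i$-permissible centers $D_i$, with $\cB_{i+1}$ the complete transform of $\cB_i$, such that:
\begin{enumerate}
\item[(1)] $X_n$ is quasi-regular everywhere, and $(X_n)_\red$ has normal crossings with $\cB_n$.
\item[(2)] If a point of $D_i$ is quasi-regular in $X_i$, it lies on a member of $\cB_i$ that does not contain the irreducible component of $(X_i)_\red$ through it.
\item[(3)] Automorphisms of $(X,\cB)$ lift uniquely to the sequence. Up to empty blow-ups, the sequence commutes with regular morphisms $X^*\to X$ with $\dim X^*\le2$, in particular with localizations and \'etale morphisms.
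\end{enumerate}
The same statement holds with strict transforms in place of complete transforms.
\end{theorem}

We keep non-empty centers that are Cartier divisors, because blowing them up changes the boundary. The finiteness of the sequence rests on the following local statement, proved in Sections 4--7.

\begin{theorem}[Key theorem]\label{key}
In Setup A there is no infinite chain of points $x_n\in S_n\subset X_n$, $n\ge0$, with $X_0=X$ and the following properties.
\begin{enumerate}
\item[(i)] The trace $D_n$ of $S_n$ on $\Spec\cO_{X_n,x_n}$ is the closed point or, if $n>0$, possibly a regular curve contained in the last exceptional divisor.
\item[(ii)] $X_{n+1}$ is the blow-up of $\Spec\cO_{X_n,x_n}$ along $D_n$, and $x_{n+1}$ is a closed point of it.
\end{enumerate}
Here $S_n$ is the locus $h=(\nu,s)$ in $X_n$.
\end{theorem}

Assume Setup A and (N). We define a global sequence of blow-ups of $X_0=X$. Let $L_n$ be the union of the curves in $S_n$ that are contracted to points of $X_0$. Call $x\in S_n$ \emph{bad} unless $S_n$ is regular at $x$, has normal crossings with $\cB_n$ at $x$, and satisfies $\dim\cO_{X_n,x}=\dim\cO_{S_n,x}+1$. The bad points are finitely many closed points with two-dimensional local rings. As long as $S_n\neq\emptyset$, apply these rules.
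\begin{enumerate}
\item[(R1)] If $L_n\ne\emptyset$, blow up $L_n$.
\item[(R2)] Otherwise, if there are bad points, blow them up.
\item[(R3)] Otherwise blow up $S_n$.
\end{enumerate}

\begin{proposition}\label{elim}
The centers are $\cB_n$-permissible, {\rm(N)} is preserved, and $S_n=\emptyset$ for some $n$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} Under each rule $L_{n+1}$ lies over the center. By Lemma \ref{curves} and induction, (N) persists and $L_{n+1}$ is a disjoint union of regular curves having normal crossings with $\cB_{n+1}$. The centers of (R2) and (R3) are $\cB_n$-permissible by construction. Suppose now that the sequence is infinite.

\textbf{Step 2.} Let $\xi\in S_n$ have a one-dimensional local ring in $X_n$. It is a generic point of $S_n$, and at each later time at most one point of the locus $h=(\nu,s)$ lies over it. By Theorem \ref{key}, only finitely many centers meet the fibre over $\xi$.

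Applied to the generic points of $L_n$, this shows that (R1) is not used infinitely often in a row. When (R3) is used, $S_n\to X_0$ has finite fibres. By Lemma \ref{HX}(5), the generic points of $S_n$ then lie over points of $S_0$ with one-dimensional local rings, and there are finitely many of those. So (R3) is used finitely often. From some time on, only (R1) and (R2) occur, the latter infinitely often.

\textbf{Step 3.} The bad points at each use of (R2) now lie over those at the previous use. By K\"onig's lemma there are compatible points $x_n\in S_n$ that are bad at every use of (R2). If one of them is isolated in $S_n$, all curves above it are contracted. Omitting the blow-ups that miss the points $x_n$ then gives a chain forbidden by Theorem \ref{key}.

So each $x_n$ lies on the union $C_n$ of the curves of $S_n$ not in $L_n$. The maps $C_{n+1}\to C_n$ are finite and birational. As the normalization is finite, they are eventually isomorphisms. Blowing up a singular point of a curve is not an isomorphism, so $C_n$ is regular at $x_n$ for large $n$.

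Consider the intersection numbers at $x_n$ of $C_n$ with the members not containing its germ. A center through $x_n$ lowers these numbers for the members containing it, and does not change the others. In detail, (R2) lowers each positive number by one and adds an exceptional divisor with number one. A center of (R1) through $x_n$ lies in the last exceptional divisor, so it cuts $C_n$ in the reduced point. Its blow-up removes that divisor from the point and adds another with number one. Eventually only the latest exceptional divisor through the point has a positive number, and this number is one. Then $x_n$ is not bad at the next use of (R2), a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{Stage I.} Leave aside the connected components on which $H_X$ is constant, and let $\nu$ be the maximum of $H_X$ on the others. Its locus is nowhere dense by Lemma \ref{HX}(3). Declare all members old, so that (N) is vacuous. Apply Proposition \ref{elim} to the successive maxima $(\nu,s)$, with $s$ decreasing, until $\nu$ has disappeared. Then begin again with the resulting scheme. The values $\nu$ decrease strictly, so by Lemma \ref{HX}(6) we reach a scheme on which $H_X$ is locally constant.

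The centers consist of points where $H_X$ is not locally constant. Such points are not quasi-regular, by Lemma \ref{HX}(1) and (2).

\textbf{Stage II.} When $H_X$ is locally constant, every regular nowhere dense center is permissible. After its blow-up, $H_{X'}$ is again locally constant, by Lemma \ref{HX}(1) and (5), and $X'_\red$ is the blow-up of $X_\red$. So we may run Stage I on $X_\red$ with the restricted boundary, and blow up $X$ in the same centers. At the end $H_{X_\red}=(1-T)^{-2}$. The coefficient of $T$ shows that the embedding dimension of $X_\red$ at $x$ is $\psi(x)$. Hence $X_\red$ is regular, and $X$ is quasi-regular.

\textbf{Stage III.} Continue on $X_\red$. On each connected component, disregard the members containing it and declare the others old. Apply Proposition \ref{elim} for decreasing $s\ge1$ until the old members are empty. Each center lies on an old member. The new members form a simple normal crossings divisor on the regular scheme $X_\red$, since every center had normal crossings with them. This proves (1) and (2).

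For the version with strict transforms, discard the exceptional members before Stage III, and use all exceptional members only for choosing centers.

\textbf{Functoriality.} By Lemma \ref{HX}(4), the following commute with regular base change: the function $h$, the locus where $H_X$ is not locally constant, the set of bad points, and $L_n$, which is the locus where $S_n\to X_0$ has fibres of positive dimension. In each stage we take the largest remaining $\nu$, then the largest $s$, and at each step the first applicable rule. If the set so selected has empty preimage over $X^*$, the corresponding blow-ups are trivial over $X^*$. If not, the same selection is made over $X^*$, because all sets of higher priority are empty. The labels are reset at the start of each $\nu$ and of Stage III, so they agree too. Hence the sequence commutes with regular base change.

The construction uses only the germs of the members, and no ordering of them. So automorphisms preserve the centers, and lift uniquely by the universal property of blowing up.
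\end{proof}

Theorem \ref{thm1} is the version with strict transforms for reduced $X$ and $\cB=\emptyset$.

In the embedded case let $\cB$ consist of the traces on $X$ of the components of $B$. A center $D$ having normal crossings with $\cB$ has normal crossings with $B$ in the usual sense. Indeed, the equations of the components containing $D$ extend to minimal generators of its ideal in $Z$, and the other equations are part of a regular system of parameters of $D$. Blowing up $Z$ in the same centers therefore gives regular schemes $Z_i\supset X_i$, with simple normal crossings divisors whose traces are the $\cB_i$. This proves the embedded form of Theorem \ref{main}. Theorem \ref{thm2} is the case where $X$ is reduced and has no component in $B$.

\section{Proof of the key theorem in the case $e^O\le1$}

Suppose we are given an infinite chain as in Theorem \ref{key}, and put $A_n=\cO_{X_n,x_n}$. By Lemma \ref{HX}(4), base change to the completion of one $A_n$ preserves the properties of the chain from that index on. We call $x_n$ \emph{isolated} if $D_n$ is the closed point. The \emph{old equations} are the equations $b\in\fm$ of the old members through the point. Lemma \ref{HX}(1) gives:
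\begin{enumerate}
\item[(I)] If $x_n$ is isolated, neither $A_n$ nor its completion is normally flat along a regular curve on which all old equations vanish.
\end{enumerate}
Let $\Dir^O(A)\subset\Dir(A)$ be cut out by the linear parts of the old equations, and let $e^O(A)$ be its dimension. The transforms of the old equations vanish at $x_{n+1}$. Hence
\begin{equation}\label{olddir}
x_{n+1}\in\bP(\Dir^O(A_n)/TD_n).
\end{equation}

\begin{proposition}\label{eone}
In an infinite chain, $e^O(A_n)=2$ for all $n$.
\end{proposition}

The proof is the classical one: otherwise the chain follows a formal curve, and this curve becomes permissible after finitely many blow-ups.

\begin{proof}
Suppose $e^O(A_n)\le1$. By \eqref{olddir}, $x_n$ is isolated, $e^O(A_n)=1$ and the residue field does not change. Renumber so that $n=0$, and take $A_0$ complete. Choose $u\in\fm_0$ with $U\ne0$ on $\Dir^O(A_0)$. Apply Lemma \ref{near} with $u_1=u$ and, if $e(A_0)=2$, with an old equation as $u_2$. It gives $\Dir^O(A_1)\cap\{U=0\}=0$. By induction, all $x_n$ are isolated, all have the same residue field, and $\fm_nA_{n+1}=uA_{n+1}$.

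Write $\fm_0=(z,u)$ for a tuple $z$. Subtract from $z$ successive multiples of $u,u^2,\dots$ with coefficients in $A_0$, and pass to the limit. In this way we arrange that each $A_n$ is the localization of $A_0[z/u^n]$ at $(z/u^n,u)$. Put $\fp_n=(z/u^n)\subset A_n$. If $u^n\in\fp_0$, then $1\in\fp_n$, which is false. So $R=A_0/\fp_0$ is a discrete valuation ring with parameter $u$.

Division by $u^{nj}$ in degree $j$ defines a surjection $\gr_{\fp_0}A_0\to\gr_{\fp_n}A_n$, which becomes bijective after inverting $u$. The $u$-torsion of the noetherian ring $\gr_{\fp_0}A_0$ is killed by $u^n$ for large $n$. It then maps to zero, since $u^nf\in\fp_0^{j+1}$ implies $f/u^{nj}\in\fp_n^{j+1}$. Thus $\gr_{\fp_n}A_n$ is torsion free, hence flat, over $A_n/\fp_n=R$.

An old equation $b\in A_0$ lies in $u^iA_i$ for every $i$. So its image in $R$ is zero, and $b/u^n\in\fp_n$. This contradicts (I).
\end{proof}

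\section{The polygon of a multiplication table}

\textbf{Setup B.} Let $A$ be a complete local ring with given old equations and $e^O(A)=\dim A=2$. Fix coordinates $u=(u_1,u_2)$. By \eqref{split}, $u$ is a regular sequence and $G\cong\gr(A/(u))$ has finite dimension $m$ over $k$. Fix minimal generators $\bar y_1,\dots,\bar y_r$ of the maximal ideal of $A/(u)$. Fix monomials $\mu_1=1,\mu_2,\dots,\mu_m$ in $r$ variables which give a basis of $G$. Let $n_j=\deg\mu_j$ and $\bar n=\max n_j$. A \emph{frame} is a lift $y\in A^r$ of $\bar y$.

\medskip
Given a frame, successive approximation modulo the powers of $(u)$ gives every $f\in A$ an \emph{expansion}
\[
f=\sum_{l,\ a\in\bZ^2_{\ge0}}c_{la}\,\mu_l(y)\,u^a,\qquad c_{la}\in A^\times\cup\{0\}.
\]
No coefficient field is needed. The \emph{test elements} are the products $g=y_i\mu_j(y)$, with $n(g)=n_j+1$, and the old equations $g=b$, with $n(g)=1$. We write $\kappa=n(g)-n_l$ when $g$ and $l$ are understood. For a set $I\subset\bR^2_{\ge0}$ let $\langle I\rangle$ be the convex hull of $I+\bR^2_{\ge0}$.

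\begin{definition}
Choose an expansion of each test element. The \emph{polygon} of the frame is
\[
\Delta(y)=\big\langle\, a/\kappa \;:\; \mu_l(y)u^a\text{ occurs in a test element }g\text{, and }\kappa=n(g)-n_l>0\,\big\rangle .
\]
Let $\bv=(\alpha,\beta)$ be its lexicographically least point. Let $\delta$ be the minimum of $|a|=a_1+a_2$ on it, and $\gamma$ the largest $a_2$ among its points with $|a|=\delta$. If it is empty, put $\alpha=\beta=\delta=\infty$.
\end{definition}

For a hypersurface $y^m+f_1(u)y^{m-1}+\dots+f_m(u)=0$ without boundary, only $y\cdot y^{m-1}$ contributes, and we get Hironaka's polygon. In general $\Delta(y)$ has finitely many vertices, all in $\frac1{(\bar n+1)!}\bZ^2$. It does not contain $0$, since modulo $(u)$ a test element $g$ has order at least $n(g)$.

A \emph{weight} is a non-zero $w\in\bR_{\ge0}^2$. It is \emph{positive} if $w_1,w_2>0$. Give $\mu_l(y)u^a$ the weight $n_l+w\cdot a$. Let $F^\tau=F_w^\tau(y)$ be the ideal generated by these elements of weight at least $\tau$, and define $F^{>\tau}$ likewise. Call $w$ \emph{adapted} to $y$ if $g\in F^{n(g)}$ for every test element $g$. Then $y_iF^\tau\subset F^{\tau+1}$. So the filtration is multiplicative, and $\gr_wA=\bigoplus F^\tau/F^{>\tau}$ is a ring. In it, $U_i$ denotes the class of $u_i$.

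\begin{lemma}\label{free}
\begin{enumerate}
\item[(1)] If $w$ is positive and adapted, $\gr_wA$ is a free module over the polynomial ring $k[U_1,U_2]$, with basis the $\mu_l(y)$.
\item[(2)] If $w=(w_1,0)$ is adapted, $R=A/(y,u_1)$ is a discrete valuation ring, and $\gr_wA$ is free over the polynomial ring $R[U_1]$ with the same basis.
\item[(3)] A weight $w$ is adapted if and only if $w\cdot a\ge1$ on $\Delta(y)$. In particular $\Delta(y)$ does not depend on the expansions.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The $\mu_l(y)$ generate by definition. Let $M^\tau$ be the ideal generated by the $u^a$ with $w\cdot a\ge\tau$, and let $\lambda(\tau)$ be the number of the remaining exponents $a$. As $u$ is a regular sequence, $A/M^\tau$ has length $m\lambda(\tau)$. Moreover $F^\tau\subset M^{\tau-\bar n}$. A non-zero relation of degree $\tau_0$ among the generators, with its multiples, would give
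\[
m\lambda(\tau-\bar n)\le\operatorname{length}(A/F^\tau)\le m\lambda(\tau)-\lambda(\tau-\tau_0).
\]
This fails for large $\tau$, because $\lambda(\tau)\sim\tau^2/(2w_1w_2)$.

(2) The ring $R$ is the part of degree zero, and each non-zero element of $R$ is a unit times a power of $u_2$. Suppose that $u_2$ is nilpotent in $R$, or that there is a relation. Then some non-empty sum $\sum_lc_l\,\mu_l(y)u_1^{i_l}u_2^{j_l}$, with units $c_l$ and $n_l+w_1i_l=\tau$, lies in $F_w^{\tau+\eta}$ for some $\eta>0$. Each weight $w'=(w_1,\epsilon)$ is adapted, and $F_w^{\tau+\eta}\subset F_{w'}^{\tau+\eta}$. For small $\epsilon>0$ the terms have $w'$-weight less than $\tau+\eta$. This contradicts (1).

(3) The expansions show that the condition is sufficient. If $w$ is positive and adapted, (1) shows that an element lies in $F^\tau$ only if all terms of its expansion have weight at least $\tau$. This gives necessity. For other $w$, apply this to $w+(\epsilon,\epsilon)$ and let $\epsilon\to0$.
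\end{proof}

Part (2) gives a way to compute $\bv$. Let $0<\rho\le\alpha$ and $w=(1/\rho,0)$. The class of a test element $g$ in degree $n(g)$ is uniquely of the form $\sum_lp_{gl}\,U_1^{\rho\kappa}\mu_l(y)$ with $p_{gl}\in R$, where $p_{gl}=0$ unless $\rho\kappa\in\bZ_{\ge0}$. Comparing with an expansion, we get
\begin{equation}\label{read}
\min_{\kappa>0}\ \frac{\ord p_{gl}}{\kappa}=
\begin{cases}\beta&\text{if }\rho=\alpha,\\ \infty&\text{if }\rho<\alpha.\end{cases}
\end{equation}

\begin{lemma}\label{change}
Let $y,z$ be frames, and let $w$ be positive and adapted to $y$. Then $w$ is adapted to $z$ if and only if all $z_i$ lie in $F^1_w(y)$. In that case $F_w(z)=F_w(y)$.
\end{lemma}

\begin{proof}
Suppose all $z_i\in F^1(y)$. An expansion of $z_i-y_i\in(u)$ has no term with $a=0$. So $z_i\equiv y_i$ modulo $(U_1,U_2)$ in $\gr_wA$, and the $\mu_l(z)$ are again a basis. Hence $F^\tau(y)=F^\tau(z)+F^\sigma(y)$ for all $\sigma\ge\tau$. By Krull's intersection theorem the filtrations agree, and by multiplicativity $w$ is adapted to $z$.

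Now suppose that $z_i$ has order $\tau<1$ for $F(y)$. Its initial form is a non-zero element of $k[U_1,U_2]$, so $z_i^n$ has order $n\tau$. If $w$ were adapted to $z$, we would have $z_i^n\in F^n(z)\subset M^{n-\bar n}\subset F^{n-\bar n}(y)$. This is false for large $n$.
\end{proof}

The positive adapted weights determine the polygon. So for $I\subset\bZ^2_{\ge0}\setminus\{0\}$ and any $c_v\in A^r$,
\begin{equation}\label{hull}
\Delta\Big(y+\sum_{v\in I}c_vu^v\Big)\subset\langle\Delta(y)\cup I\rangle .
\end{equation}
Call $y$ \emph{minimal} if $\Delta(y)\subset\Delta(z)$ for all frames $z$. Fix any set $\Gamma\subset A$ of representatives of $k$ with $0\in\Gamma$. A vertex $v$ of $\Delta(y)$ is \emph{removable} if $v\in\bZ^2$ and $v\notin\Delta(y+cu^v)$ for some $c\in\Gamma^r$. The next lemma is our form of Hironaka's preparation.

\begin{lemma}\label{minimal}
A frame without removable vertices is minimal. For every frame $y$ there is a minimal frame $y+\sum c_vu^v$, with $v\in\Delta(y)\cap\bZ^2$ and $c_v\in\Gamma^r$.
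\end{lemma}

\begin{proof}
Suppose $\Delta(y)\not\subset\Delta(z)$. Choose a positive $w$ of irrational slope whose minimum on $\Delta(y)$ is $1$ and whose minimum on $\Delta(z)$ is larger. The first minimum is attained at a single vertex $v$. By Lemma \ref{change}, $F_w(y)=F_w(z)$. The only term of weight $1$ that can occur in $z_i-y_i$ is $u^v$. So there is $c\in\Gamma^r$, zero if $v\notin\bZ^2$, such that $y^+=y+cu^v$ is congruent to $z$ modulo $F_w^{>1}(z)$.

For $\theta<1$ close to $1$, the weight $\theta w$ is adapted to $z$ and $F_w^{>1}(z)\subset F^1_{\theta w}(z)$. By Lemma \ref{change}, $\theta w$ is adapted to $y^+$. Hence $v\notin\Delta(y^+)$. In particular $c\neq0$, and $v$ is removable.

For the second assertion, start with $y^{(0)}=y$. Pass from $y^{(n)}$ to $y^{(n+1)}$ by removing a removable vertex $v_n$ with $|v_n|$ least. If the process stops, we are done. Otherwise the polygons decrease by \eqref{hull}, so the $v_n$ are distinct, $|v_n|\to\infty$, and the frames converge to some $y^*$.

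Suppose that a vertex $v$ of $\Delta(y^*)$ is removed by $c$. Choose a positive $w$ whose minimum on $\Delta(y^*)$ is attained only at $v$. For large $n$ we have $w\cdot v_i>w\cdot v$ for all $i\ge n$. Then \eqref{hull} shows that $v$ is a vertex of $\Delta(y^{(n)})$ and is not in $\Delta(y^{(n)}+cu^v)$. Once $|v_n|>|v|$, this contradicts the choice of $v_n$.
\end{proof}

\begin{lemma}\label{meaning}
Let $y$ be minimal.
\begin{enumerate}
\item[(1)] $\delta>1$, and the $Y_i$ vanish on $\Dir(A)$.
\item[(2)] If $\alpha\ge1$, then $\fp=(y,u_1)$ contains the old equations and defines a regular curve along which $A$ is normally flat.
\item[(3)] Conversely, if a prime $\fp\ni u_1$ has these properties, then $\alpha\ge1$ and $\fp=(y,u_1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For any frame $z$ the $\mu_l(z)$ are a basis of $\gr A$ over $k[U_1,U_2]$. So $F^n_{(1,1)}(z)=\fm^n$ and $\delta(z)\ge1$. The inequality is strict if and only if the class of each test element $g$ in $\fm^{n(g)}/\fm^{n(g)+1}$ is a $k$-linear combination of the $\mu_l(z)$. After adding linear forms in $u$ to $z$, we may assume that its linear parts vanish on $\Dir(A)$. The condition then holds, by \eqref{split} and $e^O=2$. By minimality it holds for $y$. It implies that the $Y_i$ are nilpotent, so they vanish on $\Dir(A)$.

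(2) The weight $(1,0)$ is adapted, so $F^n_{(1,0)}=\fp^n$. Apply Lemma \ref{free}(2).

(3) The tangent line of the curve lies in $\Dir(A)$, so $u_2$ is a parameter of $A/\fp$. Adding multiples of $u_2$ to $y$, we find a frame $z$ with $\fp=(z,u_1)$. By Theorem \ref{quoted}(2), $\gr_\fp A\otimes k=\gr(A)/(U_2)$, which is generated over $k[U_1]$ by the $\mu_l(z)$. Nakayama's lemma gives $F^n_{(1,0)}(z)=\fp^n$. So $(1,0)$ is adapted to $z$, and by minimality to $y$. Finally $y_i^{\bar n+1}\in F^{\bar n+1}_{(1,0)}(y)\subset(u_1)$. Hence $y_i\in\fp$ and $\fp=(y,u_1)$.
\end{proof}

\section{Behavior of the polygon under blow-ups}

Let $A\to A'$ be the completed local rings of two consecutive points of a chain, both with $e^O=2$. Assume Setup B for $A$, and let $y$ be a minimal frame. If the center is a curve, assume that its ideal contains $u_1$ or $u_2$. By Lemma \ref{meaning} we may use $(y,u)$ in Lemma \ref{near}. This gives Setup B for $A'$, with coordinates $u'$, the frame $y'$, and the same monomials $\mu_l$. If $u_1$ is the exceptional equation, the test elements of $y'$ are the $g'=g/u_1^{n(g)}$. An expansion $g=\sum c_{la}\,\mu_l(y)u^a$ gives
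\begin{equation}\label{transf}
g'=\sum c_{la}\,\mu_l(y')\,u^au_1^{-\kappa}.
\end{equation}

\begin{lemma}\label{toric}
Put $\Psi(a)=(a_1+a_2-1,a_2)$ if the center is the point and $u'=(u_1,u_2/u_1)$. Put $\Psi(a)=(a_1-1,a_2)$ if the center is the curve $(y,u_1)$. In both cases $\Delta(y')=\langle\Psi(\Delta(y))\rangle$, and $y'$ is minimal. The same holds with the two indices exchanged.
\end{lemma}

\begin{proof}
We have $\delta>1$ in the first case and $\alpha\ge1$ in the second. So $u^au_1^{-\kappa}$ is a monomial in $u'$, and \eqref{transf} is an expansion in $A'$. This gives the formula for $\Delta(y')$.

The residue field is unchanged, so we may take $\Gamma\subset A$ for both rings. An integral vertex $v'$ of $\Delta(y')$ is $\Psi(v)$ for an integral point $v\in\Delta(y)$. For $c\in\Gamma^r$ the frame $y+cu^v$ has polygon $\Delta(y)$, by \eqref{hull} and minimality. By the formula just proved, its transform $y'+cu'^{\,v'}$ has polygon $\Delta(y')$. So $v'$ is not removable.
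\end{proof}

\begin{proposition}\label{beta}
Suppose that the center is the point, that $\alpha<1$, and that $U_1\ne0$ at $x'$. Put $d=[k':k]$. Let $\beta'$ be the invariant $\beta$ of a minimal frame of $A'$. Then $\beta'\le\beta$, and $\beta'<\beta$ if $d\ge2$.
\end{proposition}

\begin{proof}
The symbols $\alpha,\beta,\gamma,\delta$ refer to $y$, and points of $\bR^2$ are compared lexicographically. From $\alpha\le\delta-\gamma$ and $\alpha+\beta\ge\delta$ we get
\begin{equation}\label{ineq}
\gamma\le\beta,\qquad\beta>\delta-1>0 .
\end{equation}
Put $w=(1/(\delta-1),0)$ and $q=\lfloor\gamma/d\rfloor+1$. The ring $R=A'/(y',u_1)$ is the completion of $k[t]$ at the polynomial $\phi$, which has degree $d$.

\textbf{Step 1: the transformed frame.} In \eqref{transf} we have $u^au_1^{-\kappa}=t^{a_2}u_1^{|a|-\kappa}$, and $|a|\ge\delta\kappa$ for every term. So $w$ is adapted to $y'$. The coefficients in \eqref{read}, for $\rho=\delta-1$, are the polynomials
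\begin{equation}\label{poly}
p_{gl}=\sum_{|a|=\delta\kappa}\bar c_{la}\,t^{a_2}\in k[t],\qquad\deg p_{gl}\le\gamma\kappa .
\end{equation}
One of them with $\kappa>0$ is non-zero, and its order at $\phi$ is at most $\gamma\kappa/d$. Hence
\begin{equation}\label{naive}
\alpha(y')=\delta-1,\qquad\beta(y')\le\gamma/d .
\end{equation}
This computation applies to any frame of $A$ that is congruent to $y$ modulo $\fm^2$ and has the same $\delta$ and $\gamma$.

\textbf{Step 2: truncating a minimal frame.} Represent $k'$ by polynomials in $A[t]$ of degree less than $d$. Let $y^*=y'+\sum c_vu'^{\,v}$ be a minimal frame of $A'$ as in Lemma \ref{minimal}. The terms with $v<(\delta-1,q)$ have $v_1=\delta-1$. Their sum is $u_1^{\delta-1}$ times an element of $A[t]^r$ of degree less than $dq$. Delete from that element all coefficients lying in $\fm$, and call the result $P$. Thus $P=0$ unless $\delta\in\bZ$. Put
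\[
z'=y'+u_1^{\delta-1}P(t).
\]
Since $\fm A'=u_1A'$, the difference $y^*-z'$ is a sum of multiples of monomials $u'^{\,v}$ with $v\ge(\delta-1,q)$. Applying \eqref{hull} in both directions, we get
\begin{equation}\label{trunc}
\bv(z')<(\delta-1,q)\quad\Longrightarrow\quad\bv(y^*)=\bv(z').
\end{equation}

\textbf{Step 3: the case $\deg P\le\gamma$.} This always holds if $d=1$. As $\gamma\le\delta$, the frame $z'$ is the transform of a frame
\[
z=y+\sum_{j\le\gamma}c_j\,u_1^{\delta-j}u_2^j
\]
of $A$. By \eqref{hull} and the minimality of $y$, it has the same $\delta$ and $\gamma$ as $y$. So \eqref{naive} holds for $z'$, and \eqref{trunc} gives $\beta'\le\gamma/d$. By \eqref{ineq} this proves the proposition in the present case.

\textbf{Step 4: the case where some $P_i$ has degree $\theta>\gamma$.} Now $d\ge2$, and $\delta\ge2$ is an integer. By \eqref{hull}, $\alpha(z')\ge\delta-1$, so $w$ is adapted to $z'$. The frames $y'$ and $z'$ differ by multiples of $u_1^{\delta-1}$, which has weight $1$. By multiplicativity they define the same filtration. By Lemma \ref{free}(2), $\gr_wA'$ therefore has two bases over $R[U_1]$, namely the $\mu_l(y')$ and the $\mu_l(z')$. We compute the determinant of multiplication by $z_i'$ in each.

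In either basis the $(j,l)$ entry is an element of $R$ times $U_1^{(\delta-1)\kappa}$, where $\kappa=n_j+1-n_l$. Along any permutation the numbers $\kappa$ add up to $m$. So the determinant is $Q\,U_1^{(\delta-1)m}$ with $Q\in R$.

In the first basis, $Q$ is the determinant of the sum of the scalar matrix $\bar P_i$ and a matrix of polynomials \eqref{poly}. Since $\theta>\gamma$, it equals $\bar P_i^{\,m}$ plus terms of smaller degree. Thus $Q$ is a non-zero polynomial of degree $m\theta<mdq$, and $\ord_\phi Q<mq$.

If $\bv(z')\ge(\delta-1,q)$, then by \eqref{read} the entries in the second basis have order at least $q\kappa$. This would give $\ord_\phi Q\ge mq$. Hence $\bv(z')<(\delta-1,q)$, and \eqref{trunc} gives $\beta'<q$. Finally $\beta>1$ by \eqref{ineq}, so that
\[
\beta'<q\le\lfloor\beta/2\rfloor+1\le\beta .\qedhere
\]
\end{proof}

\section{Proof of the key theorem in the case $e^O=2$}

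Suppose there is an infinite chain as in Theorem \ref{key}, and now let $A_n$ be the completed local rings. By Proposition \ref{eone}, $e^O(A_n)=2$ for all $n$. Choose Setup B for $A_0$ and carry it along the chain as in Section 6, taking a minimal frame at each point. This is possible because the equation of the last exceptional divisor is always one of the two coordinates, and a curve center lies in that divisor.

At an isolated point, (I) and Lemma \ref{meaning}(2) give $\alpha<1$. In particular $\beta<\infty$ at $x_0$. By symmetry, the polygon at an isolated point also contains a point with $a_2<1$.

\medskip\noindent
\textbf{Step 1.} Lemma \ref{toric} and Proposition \ref{beta} give the following changes of $\beta$.
\begin{center}
\begin{tabular}{lll}
center & next point & effect\\ \hline
point & $U_1\ne0$, $k'=k$ & $\beta'\le\beta$\\
point & $U_1\ne0$, $k'\ne k$ & $\beta'<\beta$\\
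point & $U_1=0$ & $\beta'=\alpha+\beta-1<\beta$\\
curve $(y,u_1)$ & unique & $\beta'=\beta$\\
curve $(y,u_2)$ & unique & $\beta'=\beta-1$
\end{tabular}
\end{center}
The number $\bar n$ is constant along the chain, and $\beta\in\frac1{(\bar n+1)!}\bZ_{\ge0}$. So from some index on, only the first and fourth rows occur. The fourth row translates a non-empty polygon by $(-1,0)$, so it cannot occur forever by itself. Hence the first row occurs infinitely often. Renumber so that $x_0$ is isolated and only these two rows occur.

\medskip\noindent
\textbf{Step 2.} Now the residue field is constant and $u_1$ defines every exceptional divisor. These facts do not depend on the choice of the second coordinate. We may therefore let the $j$th point blow-up replace $u_2$ by $u_2/u_1-\lambda_j$, with $\lambda_j\in A_0$. Curve blow-ups leave $u_2$ unchanged. Replace the initial $u_2$ by
\[
u_2-\sum_{j\ge1}\lambda_ju_1^j\in A_0 .
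\]
In the new coordinates every point blow-up has $u'=(u_1,u_2/u_1)$, so Lemma \ref{toric} applies at every step.

Take a minimal frame of $A_0$ for these coordinates. Since $x_0$ is isolated, its polygon contains a point $(a_1,a_2)$ with $a_2<1$. Each step keeps $a_2$ and lowers $a_1$ by $1-a_2$ or by $1$. After finitely many steps a polygon contains a point outside $\bR^2_{\ge0}$, which is absurd. This proves Theorem \ref{key}, and with it Theorems \ref{main}, \ref{thm1} and \ref{thm2}.\qed

\begin{thebibliography}{CJSc}

\bibitem[Ab]{Ab} S. S. Abhyankar, \emph{Resolution of singularities of embedded algebraic surfaces}, Academic Press, 1966.

\bibitem[BV]{BV} A. Benito and O. Villamayor, Techniques for the study of singularities with applications to resolution of 2-dimensional schemes, arXiv:1103.3464.

\bibitem[Be]{Be} B. M. Bennett, On the characteristic functions of a local ring, \emph{Ann. of Math.} 91 (1970), 25--87.

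\bibitem[BM]{BM} E. Bierstone and P. Milman, Uniformization of analytic spaces, \emph{J. Amer. Math. Soc.} 2 (1989), 801--836.

\bibitem[Co]{Co} V. Cossart, Desingularization of embedded excellent surfaces, \emph{T\^ohoku Math. J.} 33 (1981), 25--33.

\bibitem[CJS]{CJS} V. Cossart, U. Jannsen and S. Saito, Canonical embedded and non-embedded resolution of singularities for excellent two-dimensional schemes, arXiv:0905.2191, version of February 2013. Expanded as \emph{Desingularization: invariants and strategy}, Lecture Notes in Math. 2270, Springer, 2020.

\bibitem[CJSc]{CJSc} V. Cossart, U. Jannsen and B. Schober, Invariance of Hironaka's characteristic polyhedron, \emph{RACSAM} 113 (2019), 4145--4169.

\bibitem[CS]{CS} V. Cossart and B. Schober, A strictly decreasing invariant for resolution of singularities in dimension two, \emph{Publ. Res. Inst. Math. Sci.} 56 (2020), 217--280.

\bibitem[Cu]{Cu} S. D. Cutkosky, Resolution of singularities for 3-folds in positive characteristic, arXiv:math/0606530.

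\bibitem[H1]{H1} H. Hironaka, Resolution of singularities of an algebraic variety over a field of characteristic zero I, II, \emph{Ann. of Math.} 79 (1964), 109--326.

\bibitem[H2]{H2} H. Hironaka, Characteristic polyhedra of singularities, \emph{J. Math. Kyoto Univ.} 7 (1967), 251--293.

\bibitem[H3]{H3} H. Hironaka, Certain numerical characters of singularities, \emph{J. Math. Kyoto Univ.} 10 (1970), 151--187.

\bibitem[H4]{H4} H. Hironaka, Additive groups associated with points of a projective space, \emph{Ann. of Math.} 92 (1970), 327--334.

\bibitem[H5]{H5} H. Hironaka, Desingularization of excellent surfaces (Bowdoin, 1967), in \emph{Resolution of surface singularities}, Lecture Notes in Math. 1101, Springer, 1984.

\bibitem[KM]{KM} H. Kawanoue and K. Matsuki, Resolution of singularities of an idealistic filtration in dimension 3 after Benito--Villamayor, \emph{Adv. Stud. Pure Math.} 70 (2016).

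\bibitem[Li]{Li} J. Lipman, Desingularization of two-dimensional schemes, \emph{Ann. of Math.} 107 (1978), 151--207.

\bibitem[Pe]{Pe} S. Perlega, A new proof for the embedded resolution of surface singularities in arbitrary characteristic, arXiv:2011.14443.

\bibitem[Si]{Si} B. Singh, Effect of a permissible blowing-up on the local Hilbert functions, \emph{Invent. Math.} 26 (1974), 201--212.

\bibitem[Za]{Za} O. Zariski, Reduction of the singularities of algebraic three dimensional varieties, \emph{Ann. of Math.} 45 (1944), 472--542.

\end{thebibliography}
\end{document}
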